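\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\sK}{\mathbf{K}}
\newcommand{\sH}{\mathbf{H}}
\newcommand{\sO}{\mathbf{O}}
\newcommand{\sF}{\mathbf{F}}
\newcommand{\sC}{\mathbf{C}}
\newcommand{\sG}{\mathbf{G}}

\begin{document}

\title{Quantum regenerating codes with download-only repair: existence and order-optimal tradeoff between storage and repair bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a regenerating code, a failed storage node is replaced by a newcomer that downloads data from the surviving nodes and sends nothing back. Known repair procedures for quantum data require the survivors to receive messages as well. In this paper, we determine when a quantum file can be maintained by downloads alone, so that any $k$ of the $n$ nodes recover it after arbitrarily many failures. When all survivors act as helpers, this is possible if and only if $2k-n\ge2$. Under the same assumption, and with free classical storage and classical downloads, we determine the storage-bandwidth tradeoff up to absolute constants. If a repair downloads at most $\lambda\ge1$ times the quantum storage of one node, the smallest redundant fraction of the storage is $\Theta(\sqrt{(n-k)/n}+1/\lambda)$. The square-root term persists at unlimited bandwidth, whereas two-way repair attains the fraction $2(n-k)/n$. For repair from any $d$ helpers, we show that $2k-n>n-d$ is necessary and $2k-n>16(n-d)$ is sufficient. The constructions have zero error and bounded storage, and the converse bounds hold for arbitrary quantum operations.
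\end{abstract}

\section{Introduction}

A storage system that outlives its hardware must replace failed nodes again and again. Regenerating codes, introduced by Dimakis \emph{et al.}~\cite{DGWR}, describe the cost of doing so. A file of size $B$ is spread over $n$ nodes of capacity $\alpha$, and any $k$ nodes must suffice to recover it. A failed node is replaced by a newcomer, which downloads $\beta$ symbols from each of $d$ helpers. Under \emph{functional repair}, the content of a node may change as long as the file remains recoverable. The largest file size is then
\begin{equation}
B=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\},
\label{eq:classical}
\end{equation}
and Wu~\cite{Wu} showed that it can be sustained through unboundedly many repairs over a fixed field. All communication in this model goes from the helpers to the newcomer. Thus a node receives data only once, when it joins the system.

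Quantum memories also suffer failures of entire nodes, and coding across nodes has been proposed as a remedy~\cite{Xu}. Sun and Jafar~\cite{SJ} studied the capacity of distributed quantum storage without repair. Recovery from any $k$ nodes is then possible exactly when $2k>n$, and the largest file size is $(2k-n)\alpha$. Senthoor and Sarvepalli~\cite{SS} studied the download needed to recover a shared quantum state. Hu \emph{et al.}~\cite{HNAU} used entangled helpers to improve on~\eqref{eq:classical}, but their file is classical.

The closest earlier works concern the repair of a quantum code. In the quantum locally recoverable codes of Golowich and Guruswami~\cite{GG}, an erased qudit is restored by a joint operation on a small set of qudits. Senthoor~\cite{Senthoor} related distributed quantum erasure correction to regenerating codes, and found its entanglement cost for quantum maximum distance separable (MDS) codes on star networks with $k$ helpers. His optimal protocol collects the qudits of the helpers at one node and then \emph{returns} them. In both works, information flows into the surviving nodes.

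There is a reason for the return step. A quantum helper cannot keep a copy of what it sends. Moreover, an erased node is entangled with the survivors, so its loss damages their joint state, and this damage must be undone before further failures add to it. This raises the question of whether the model of~\cite{DGWR} can preserve quantum information at all. To the best of our knowledge, neither a construction nor an impossibility result was known for any $n/2<k<n$.

In this paper, we answer this question by deferring the repair. A newcomer does not restore the lost data when it arrives. It uses entanglement downloaded from the helpers to place a spare encoded state on them. The file is teleported into this state at a later failure, when the classical information needed to interpret the result can no longer be lost.

Our contributions are the following, where $r=n-k$.
\begin{itemize}
\item For $d=n-1$, quantum regenerating codes exist if and only if $2k-n\ge2$. We obtain the corresponding characterization for arbitrary families of recovery sets. The rate can be bounded away from zero whenever $k/n$ is bounded away from $1/2$ in this range.
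\item For $d=n-1$ and total download at most $\lambda\alpha$, with $\lambda\ge1$, the smallest redundancy $1-B/(n\alpha)$ is $\Theta(\sqrt{r/n}+1/\lambda)$. The upper bound is attained by an explicit code with $O(\sqrt{n/r})$ qudits per node.
\item For general $d$, we determine the smallest feasible value of $2k-n$ within a factor of $16$.
\end{itemize}
The first characterization is exact. We do not determine the optimal constants in the other two. Table~\ref{tab:comparison} compares the results with earlier work.

\begin{table}[ht]
\centering
\caption{Comparison with Prior Work for $d=n-1$ and Unlimited Repair Bandwidth}
\label{tab:comparison}
\begin{tabular}{ccccc}
\toprule
\textbf{Reference}&\textbf{File}&\textbf{Repair}&\textbf{Feasible range}&\textbf{Least redundancy}\\
\midrule
Dimakis \emph{et al.}~\cite{DGWR}, Wu~\cite{Wu}&Classical&Download only&$k\ge1$&$r/n$\\
Sun and Jafar~\cite{SJ}&Quantum&None&$2k-n\ge1$&$2r/n$\\
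Senthoor~\cite{Senthoor}&Quantum&Download and return&$2k-n\ge1$&$2r/n$\\
This work&Quantum&Download only&$2k-n\ge2$&$\Theta(\sqrt{r/n})$\\
\bottomrule
\end{tabular}
\end{table}

Several of our tools are known. Correcting erasures by teleportation into an encoded Bell pair is due to Knill~\cite{Knill}. Treating a committee as a single reliable party goes back to Bracha~\cite{Bracha} and to Hirt and Maurer~\cite{HM}. The impossibility proof uses the chain rule for mutual information in the manner of~\cite{BPH}. The redundancy bound averages over random failures, as Luby~\cite{Luby} did for classical storage, and its $1/\lambda$ term parallels his bound. That downloads can reduce the useful capacity is familiar from secure regenerating codes~\cite{PER}.

Section~\ref{sec:problem} defines the model and states the results, and Section~\ref{sec:prelim} collects the background. Section~\ref{sec:deferred} develops deferred teleportation and gives a code on four nodes. Section~\ref{sec:constructions} contains the general constructions, and Section~\ref{sec:converse} proves the converse bounds. Section~\ref{sec:conclusion} concludes the paper.

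\section{Problem Formulation for Quantum Regenerating Codes with Download-only Repair}
\label{sec:problem}

Write $[n]=\{1,\dots,n\}$, and assume $1\le k\le d\le n-1$. All registers are finite-dimensional. The \emph{size} of a quantum register is the logarithm of its dimension, in the same base as all entropies. The file is a quantum register of size $B>0$, maximally entangled with a reference register $R$ on which no operation acts. Table~\ref{tab:notation} lists the main symbols.

\begin{table}[ht]
\centering
\caption{Main Symbols}
\label{tab:notation}
\begin{tabular}{cl}
\toprule
\textbf{Symbol}&\textbf{Meaning}\\
\midrule
$n,k,d$&Numbers of nodes, of nodes used for recovery, and of helpers\\
$r$&$n-k$\\
$B,\alpha,\gamma$&File size, quantum storage per node, and total quantum download per repair\\
$F_t,\sH_t$&Failed node and set of helpers at stage $t$\\
$\rho(n,k,\lambda)$&Optimal rate for $d=n-1$ and $\gamma\le\lambda\alpha$\\
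$P,\Lambda$&Frame of a block and key of a spare pair\\
\bottomrule
\end{tabular}
\end{table}

Each node holds a quantum register of size at most $\alpha$ and a classical register, called its \emph{record}. An encoding channel maps the file to the contents of the nodes at stage $0$.

\medskip
\noindent\textbf{Repair.} At stage $t$, an arbitrary node $F_t$ fails and both of its registers are lost. An arbitrary set $\sH_t\subseteq[n]\setminus\{F_t\}$ of $d$ helpers is specified. Each helper applies a channel to its own registers, producing its new contents and a message with a quantum part and a classical part. The quantum parts have total size at most $\gamma$. The newcomer applies a channel to the messages, and the output is the content of node $F_t$ at stage $t+1$. The other nodes are idle.

The channels may depend on the failed nodes and helper sets up to the current stage, which are public. There is no other communication, and no entanglement is supplied from outside. As in the classical model, temporary workspace is not counted as storage.

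\medskip
\noindent\textbf{Recovery.} A set $\sK\subseteq[n]$ is a \emph{recovery set} if, after every finite sequence of repairs, some channel on the registers of $\sK$ restores the maximally entangled state of the file and $R$ exactly. This channel may also depend on the public history.

\begin{definition}
An \emph{$(n,k,d)$ quantum regenerating code} is a scheme as above in which every set of $k$ nodes is a recovery set. Its \emph{rate} is $B/(n\alpha)$. We denote by $\rho(n,k,\lambda)$ the supremum of the rates of $(n,k,n-1)$ codes with $\gamma\le\lambda\alpha$, and set it to zero if there is no such code.
\end{definition}

\begin{theorem}
\label{thm:existence}
Let $d=n-1$, and let $\mathcal A$ be a family of subsets of $[n]$ containing all subsets of size $n-1$. There is a code in which every member of $\mathcal A$ is a recovery set if and only if any two members of $\mathcal A$ share at least two nodes. In particular, an $(n,k,n-1)$ quantum regenerating code exists if and only if $2k-n\ge2$.
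\end{theorem}

The assumption on $\mathcal A$ loses nothing, because any $n-1$ nodes can simulate a repair of the remaining node and then decode.

\begin{theorem}
\label{thm:tradeoff}
For all $1\le k\le n-1$ and $\lambda\ge1$,
\[
\max\left\{\frac18\sqrt{\frac rn},\ \frac1{4\lambda}\right\}
\le 1-\rho(n,k,\lambda)\le
25\sqrt{\frac rn}+\frac{12}{\lambda}.
\]
\end{theorem}

The upper bound gives a positive rate only when $r/n$ is small. The next theorem covers the remaining range.

\begin{theorem}
\label{thm:constant}
For every $\delta>0$ there is $c>0$ such that $\rho(n,k,1/c)\ge c$ whenever $2k-n\ge\max\{2,2\delta n\}$.
\end{theorem}

\begin{theorem}
\label{thm:general}
An $(n,k,d)$ quantum regenerating code exists if $2k-n>16(n-d)$, and does not exist if $2k-n\le n-d$.
\end{theorem}

\begin{remark}
Classical records and messages are not charged, and the converse bounds allow them to grow with time. In all our constructions their size is bounded independently of the stage. They can therefore be kept in quantum registers, so Theorems~\ref{thm:existence} and~\ref{thm:general} also hold without free classical resources. The upper bound in Theorem~\ref{thm:tradeoff} does rely on these resources being free.
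\end{remark}

\section{Prerequisites on Quantum Entropy and Quantum Codes}
\label{sec:prelim}

\subsection{Entropy}

We write $S$ for von Neumann entropy and $I$ for mutual information. Conditioning on a classical variable means averaging over its values. Besides the chain rule and the nonnegativity of conditional mutual information, we use the following standard facts~\cite{Wilde}.
\begin{enumerate}
\item[E1.] $|S(YY')-S(Y)|\le S(Y')$. In a pure state, complementary systems have equal entropy.
\item[E2.] Conditioning on a classical variable does not increase entropy. Consequently, a local operation on a pure bipartite state, with its Kraus index revealed, does not increase the average entropy of either side.
\item[E3.] A channel on $Y$ does not increase $I(Y;Y'\mid Y'')$ or $S(Y)-S(RY)$. Channels applied separately to $Y_1,\dots,Y_p$ do not increase $\sum_iS(Y_i)-S(Y_1\cdots Y_p)$, which is a relative entropy.
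\item[E4.] $I(R;Y)+I(R;Y')\le2S(R)$ for disjoint systems $R,Y,Y'$.
\end{enumerate}

\subsection{Polynomial Codes and Secret Sharing}

Let $q$ be an odd prime. On a qudit with basis $\{\ket a:a\in\mathbb F_q\}$, put $X\ket a=\ket{a+1}$ and $Z\ket a=\exp(2\pi\mathrm i a/q)\ket a$. A \emph{Pauli operator} is, up to a phase, a tensor product of operators $X^aZ^b$. A \emph{Bell pair} is the state $\ket\Phi=q^{-1/2}\sum_a\ket{a,a}$. A \emph{Bell measurement} on two qudits measures the commuting operators $X\otimes X$ and $Z\otimes Z^{-1}$. If it is applied to a qudit and one half of a Bell pair, the state of that qudit moves to the other half, up to a Pauli operator determined by the outcome. This is teleportation~\cite{BBC}.

Let $2e<N\le q$ and $\ell=N-2e$, and fix distinct $\theta_1,\dots,\theta_N\in\mathbb F_q$. The \emph{$(N,e)$ polynomial code}~\cite{AB,CGL} encodes $\ell$ qudits by
\[
\Enc\ket u=q^{-e/2}\sum_f\ket{f(\theta_1),\dots,f(\theta_N)},\qquad u\in\mathbb F_q^{\ell},
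\]
where $f$ ranges over the polynomials of degree less than $N-e$ whose coefficients in degrees $e,\dots,N-e-1$ form the vector $u$. The encoded qudits can be recovered from any $N-e$ positions.

We also need the form of the logical operators. Let $J$ be a set of $N-e$ positions. For every $u$, one of the polynomials in the sum vanishes outside $J$. Hence each logical $X$ is implemented by powers of $X$ on $J$. Each coordinate of $u$ is a linear function of $(f(\theta_j))_{j\in J}$. Hence each logical $Z$ is implemented by powers of $Z$ on $J$.

\begin{theorem}[\cite{Gottesman,Smith}]
\label{thm:sharing}
Consider a finite set of parties and a family of nonempty subsets of it, any two of which intersect. A quantum register can be encoded into finite-dimensional shares, one for each party, so that it is exactly recoverable from the shares of any member of the family.
\end{theorem}

\section{Repair by Deferred Teleportation}
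\label{sec:deferred}

Throughout the constructions, we describe states conditionally on all measurement outcomes. A qudit that has been lost or discarded is called \emph{missing}. We keep it in the description and regard it as held by the environment.

\begin{definition}[Blocks and spare pairs]
Fix an $(N,e)$ polynomial code. A \emph{block with frame $P$} consists of $N$ qudits obtained by applying $P\,\Enc$ to $\ell$ logical qudits, where $P$ is a Pauli operator. The logical qudits may be entangled with other systems. A \emph{spare pair with key $\Lambda$} consists of two registers $U,V$ of $N$ qudits each, in the pure state
\[
\Lambda(\Enc\otimes\Enc)\ket\Phi^{\otimes\ell},
\]
where $\Lambda$ is a Pauli operator on $2N$ qudits.
\end{definition}

A set of nodes \emph{knows} a frame or a key if a valid choice of this operator can be computed from its records and the public history. A set that knows the frame of a block and holds $N-e$ of its qudits can recover the logical qudits.

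\begin{lemma}[Dealing]
\label{lem:deal}
Suppose that the helpers prepare Bell pairs, keep one half of each, and send the other halves to the newcomer. Without sending any message, the newcomer can create a spare pair in which prescribed qudits occupy the halves kept by the helpers, and each remaining qudit is held by the newcomer or is missing. The newcomer knows the key.
\end{lemma}

\begin{proof}
The newcomer prepares $(\Enc\otimes\Enc)\ket\Phi^{\otimes\ell}$ and teleports the prescribed qudits, but does not announce the outcomes. The uncorrected Pauli operators form the key.
\end{proof}

\begin{lemma}[Refreshing, after Knill~\cite{Knill}]
\label{lem:refresh}
Let $D$ be a block with frame $P$, and let $(U,V)$ be a spare pair with key $\Lambda$. Suppose that $D_jU_j$ undergoes a Bell measurement for at least $N-e$ positions $j$. Then $V$ is a block containing the logical qudits of $D$. Its frame can be computed from $P$, $\Lambda$, and the outcomes at any $N-e$ of the measured positions.
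\end{lemma}

\begin{proof}
Let $J$ be a set of $N-e$ measured positions. For $h\in[\ell]$, take the logical operators $\bar X_h,\bar Z_h$ supported on $J$ described in Section~\ref{sec:prelim}. On $DU$, the operators $\bar X_h\otimes\bar X_h$ and $\bar Z_h\otimes\bar Z_h^{-1}$ are products of operators measured on $J$. Their eigenvalues are therefore determined by the outcomes on $J$, and we may regard them as being measured first.

Conjugation by $P\otimes\Lambda$ multiplies each of these operators by a known phase. Measuring them thus performs a Bell measurement, with known outcome, on the logical qudits of $D$ and $U$. This teleports the logical qudits of $D$ into $V$, up to a known logical Pauli operator. The frame of $V$ is the $V$-part of $\Lambda$ times a Pauli operator implementing this logical one. The register $DU$ is now in a pure state, so completing the physical measurements has no effect on the other systems.
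\end{proof}

A refresh requires no communication if $D_j$ and $U_j$ lie in the same node. However, it cannot be performed as soon as the pair is dealt. Only the newcomer knows the key at that time, and its failure would then destroy the file. We wait until a \emph{different} node fails, when the dealer can pass its key to the next newcomer.

\begin{construction}[Four nodes]
Let $n=4$ and $d=3$, and use the $(3,1)$ polynomial code with $q=3$. Denote the newest node by $x$, and call the other three nodes \emph{custodians}. We maintain the following state.
\begin{enumerate}
\item The file is one qutrit, encoded in a block $D$ with one position at each custodian.
\item For each custodian $z$ there is a spare pair $(U^z,V^z)$. The positions of $U^z$ are placed like those of $D$, except that the position at $z$ is missing. The register $V^z$ has one position at each of the three nodes other than $z$.
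\item Node $x$ knows the frame of $D$ and the three keys. The custodians jointly know the frame of $D$.
\end{enumerate}
The encoder prepares this state with $x=1$ and all Pauli operators equal to the identity. A node records the frame computed at its arrival, the keys it dealt, and its outcome in its latest refresh.

If $x$ fails, the custodians discard their spare qudits. If a custodian $z$ fails, the other two custodians refresh $D$ using $(U^z,V^z)$. The register $V^z$ becomes the new $D$, and the other spare pairs are discarded. In either case, each survivor then sends its record and halves of four Bell pairs. The newcomer computes the frame and deals three spare pairs.
\end{construction}

\begin{lemma}
\label{lem:four}
This is a $(4,3,3)$ quantum regenerating code with $B=1$, $\alpha=5$ and $\gamma=12$, measured in qutrits.
\end{lemma}

\begin{proof}
Before the messages are sent, the three survivors hold a complete block and jointly know its frame. If $x$ failed, this follows from conditions 1 and 3. If a custodian failed, it follows from Lemma~\ref{lem:refresh}, because $x$ has the old frame and the key, and the other two survivors have the outcomes. The survivors are the new custodians. The newcomer learns the frame from their records, and Lemma~\ref{lem:deal} restores the remaining conditions.

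A custodian stores one qutrit of $D$ and two qutrits from each of two spare pairs. The newest node stores three qutrits. Any three nodes include at least two custodians, and they know the frame by condition 3. Hence they recover the file.
\end{proof}

\section{From Committees to Regenerating Codes}
\label{sec:constructions}

A \emph{committee} is a subset $\sC\subseteq[n]$ that runs a code of its own and ignores failures outside $\sC$. It is \emph{available} to $\sK$ if $\sK\cap\sC$ is a recovery set of that code. A node may serve on many committees, using separate registers.

\subsection{Existence and Constant Rate}

\begin{lemma}
\label{lem:compose}
Suppose that each committee in some collection has a code storing one qutrit. If, for all $\sK,\sK'\in\mathcal A$, some committee is available to both, then there is a code storing one qutrit in which every member of $\mathcal A$ is a recovery set.
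\end{lemma}

\begin{proof}
Regard the committees as parties. The sets of committees available to the members of $\mathcal A$ are nonempty and intersect pairwise. Encode the file by Theorem~\ref{thm:sharing}, embed each share in finitely many qutrits, and let its committee store these in separate copies of its code. A member of $\mathcal A$ recovers the shares of its available committees, and then the file.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:existence}]
Two distinct sets of size $n-1$ share $n-2$ nodes, so $n\ge4$. Intersecting $\sK\in\mathcal A$ with the complement of one of its nodes shows that $|\sK|\ge3$.

Let every set of four nodes run the code of Lemma~\ref{lem:four}, and take $\sK,\sK'\in\mathcal A$. If they share at least three nodes, any committee containing three of those nodes is available to both. If they share exactly two, add one node of $\sK\setminus\sK'$ and one node of $\sK'\setminus\sK$. The resulting committee is again available to both, and Lemma~\ref{lem:compose} applies.
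\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Fix an even integer $s\ge\max\{4,\delta^{-2}\}$. The preceding proof gives an $(s,s/2+1,s-1)$ code for one qutrit, with storage $\alpha_0$ and bandwidth $\gamma_0$ depending only on $\delta$. It also covers the finitely many pairs $(n,k)$ with $n<s$, so assume $n\ge s$.

Take all $N=\binom ns$ sets of size $s$ as committees. For $|\sK|=k$ and a uniformly random committee $\sC$, the variable $|\sK\cap\sC|$ is hypergeometric, with mean at least $(1/2+\delta)s$ and variance at most $s/4$. By Chebyshev's inequality, the fraction of committees unavailable to $\sK$ is at most $1/(4\delta^2s)\le1/4$.

Encode the file by an $(N,\lfloor N/4\rfloor)$ polynomial code over an odd prime $q\ge N$. Each committee stores one code symbol in $\nu=\lceil\log_3q\rceil\le2\log_3q$ copies of its code. Any $k$ nodes recover the file. In qutrits, $B\ge N\nu/4$ and $n\alpha=Ns\nu\alpha_0$. Hence the rate is at least $1/(4s\alpha_0)$, and $\gamma/\alpha=\gamma_0/\alpha_0$.
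\end{proof}

\subsection{Codes of High Rate}

In the four-node code, spare pairs occupy most of the storage. To approach rate one, we let a group of nodes consume its spare pair at the next failure of another node anywhere in the system. Only the groups containing the newest node then hold spare pairs. We choose the groups so that these pairs are spread over different nodes.

\begin{lemma}
\label{lem:design}
If $g\ge5$ and $n\ge16g^2$, there are $n$ subsets of $[n]$ of size $g$, called \emph{groups}, such that each node lies in $g$ groups and two distinct nodes lie in at most one common group.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $g\le p<2g$. The integers $2pi+(i^2\bmod p)$, for $0\le i<g$, lie in $[0,2p^2)$ and have distinct nonzero differences~\cite{ET}. These differences remain distinct modulo $n$, since $n>4p^2$. Take the $n$ translates of this set modulo $n$.
\end{proof}

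\begin{construction}[High rate]
Let $d=n-1$, $g\ge5$, $n\ge16g^2$ and $n>2rg$, and choose a prime $q\ge n$. Encode the file by $g-4$ copies of the $(n,rg)$ polynomial code, with positions indexed by the groups. The $g-4$ symbols assigned to a group $\sG$ are encoded by the $(g,2)$ polynomial code into a block $D^{\sG}$, with one position at each node of $\sG$.

Denote the newest node by $x$, and call the groups containing $x$ \emph{open}. We maintain the following state.
\begin{enumerate}
\item The only missing qudits of the blocks $D^{\sG}$ are those at position $x$ in the open groups.
\item Each open group has a spare pair $(U^{\sG},V^{\sG})$. Node $j\in\sG$ holds $U_j^{\sG}$ and $V_j^{\sG}$, except that $U_x^{\sG}$ is missing.
\item Node $x$ knows all the frames and keys.
\item The nodes other than $x$ jointly know all the frames.
\item Each group knows the frame of its own block.
\end{enumerate}
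The encoder prepares this state with $x=1$ and all Pauli operators equal to the identity. A node permanently records the frames computed at its arrival and the keys it dealt. For each of its groups, it also records its outcome in the latest refresh of that group.

When node $z$ fails, the repair has three steps.
\begin{enumerate}
\item[(a)] If $z=x$, all spare qudits are discarded. If $z\ne x$, each open group $\sG$ is refreshed by the nodes of $\sG\setminus\{x,z\}$, and $V^{\sG}$ becomes the new $D^{\sG}$.
\item[(b)] Every survivor sends its record. Each survivor that shares a group with $z$ also sends halves of two Bell pairs.
\item[(c)] The newcomer computes all the frames and deals a spare pair to each group containing $z$.
\end{enumerate}
\end{construction}

\begin{lemma}
\label{lem:high}
This is an $(n,k,n-1)$ quantum regenerating code with
\[
B=(g-4)(n-2rg),\qquad\alpha=g+2,\qquad\gamma=2g(g-1),
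\]
measured in qudits.
\end{lemma}

\begin{proof}
We check that a repair preserves the five conditions. Suppose first that $z=x$. The blocks and the records of the survivors do not change. By condition 4, the newcomer learns all the frames, and it knows the new keys. Every open group contains the newcomer, and the records of the other groups are unchanged. Hence all the conditions hold again.

Suppose now that $z\ne x$. In each open group, at least $g-2$ positions are measured, so Lemma~\ref{lem:refresh} applies. The new block is complete except at $z$, if $z$ belongs to the group. Its frame is determined by the record of $x$ and the new outcomes, all of which are held by surviving members of that group. The frames of the other blocks are unchanged and are in the record of $x$. Thus the survivors know all the frames, and steps (b) and (c) restore conditions 1 to 4.

For condition 5, a refreshed group knows its frame as just shown. A group containing $z$ knows its frame through the newcomer. Any other group has kept its members, its frame, and the entries of the records that determine this frame.

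A set of $k$ nodes contains all but at most $rg$ of the groups. By conditions 1 and 5, it decodes the block of each group that it contains. It then decodes the outer codes.

Finally, the newest node stores $g$ qudits. Any other node lies in at most one open group, so it stores at most $g+2$. Exactly $g(g-1)$ helpers send two qudits each.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
Put $g_0=\min\{\frac14\sqrt{n/r},\lambda/2\}$. If $g_0<5$, the claimed bound exceeds one. Otherwise, $g=\lfloor g_0\rfloor$ satisfies the hypotheses of the construction, and $\gamma/\alpha<2g\le\lambda$. Therefore
\[
1-\frac B{n\alpha}\le\frac6{g+2}+\frac{2rg}n
\le24\sqrt{\frac rn}+\frac{12}\lambda+\frac12\sqrt{\frac rn}.\qedhere
\]
\end{proof}

\subsection{Repair from Arbitrary Helpers}

If $d<n-1$, a dealer may be excluded from the helper sets and fail before its key has spread. We then keep several spare pairs and use one whose key has reached enough nodes.

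\begin{lemma}
\label{lem:silent}
For $m\ge1$ and $s=16m+1$, there is a code on $s$ nodes that stores one qutrit, is repaired from any $s-m$ helpers, and has the set of all $s$ nodes as a recovery set.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:silent}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:general}]
Put $m=n-d$, and let every set of $s=16m+1$ nodes run the code of Lemma~\ref{lem:silent}. When a member fails, at least $s-m$ members are helpers, and the committee uses $s-m$ of them. Any two sets of size $k$ share at least $2k-n\ge s$ nodes, so they contain a common committee. Apply Lemma~\ref{lem:compose}.
\end{proof}

\section{Proof of the Converse Bounds}
\label{sec:converse}

Both converse arguments use the fact that a node receives nothing after its arrival. Once the failures and helper sets are fixed, its successive operations as a helper form a single local channel.

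\subsection{Necessity in Theorems~\ref{thm:existence} and~\ref{thm:general}}

Both necessity statements follow from the next lemma.

\begin{lemma}
\label{lem:nogo}
Any two recovery sets share more than $n-d$ nodes.
\end{lemma}

\begin{proof}
Suppose that $\sK,\sK'$ are recovery sets with $\sK\cap\sK'\subseteq\sF$ and $|\sF|=n-d$. Divide the nodes outside $\sF$ into two sides, the first containing $\sK\setminus\sF$ and the second containing $\sK'\setminus\sF$. In one \emph{round}, the nodes of $\sF$ fail one after another, always with helper set $[n]\setminus\sF$. We run rounds $0,\dots,T-1$.

Let $A_j$ and $A'_j$ be the entire contents of the two sides before round $j$, including their records. Round $j$ applies local channels
\[
A_j\longrightarrow A_{j+1}M_j,\qquad A'_j\longrightarrow A'_{j+1}M'_j,
\]
where $M_j,M'_j$ are the messages. For the analysis we retain these messages and run the two sides independently. After round $j$, the contents of $\sF$ are obtained by a channel from $M_jM'_j$. Hence the contents of $\sK$ can be produced from $A_jM'_j$, and $I(R;A_jM'_j)\ge2B$. Writing $M'_{<j}=M'_0\cdots M'_{j-1}$, we obtain
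\begin{align*}
2B&\le I(R;A_jM'_{<j})+I(R;M'_j\mid A_jM'_{<j})\\
&\le I(R;A_jM'_{<j})+I(RA_j;M'_j\mid M'_{<j})\\
&\le I(R;A_jM'_{<j})+I(RA_0;M'_j\mid M'_{<j}).
\end{align*}
The last step is E3, applied to the channel from $A_0$ to $A_j$. By symmetry,
\[
2B\le I(R;A'_jM_{<j})+I(RA'_0;M_j\mid M_{<j}).
\]
After both sides have run $j$ rounds, $A_jM'_{<j}$ and $A'_jM_{<j}$ are disjoint systems. Adding the two inequalities and using E4 gives
\[
2B\le I(RA_0;M'_j\mid M'_{<j})+I(RA'_0;M_j\mid M_{<j}).
\]
Sum over $j$, and apply the chain rule and E3:
\[
2BT\le I(RA_0;M'_{<T})+I(RA'_0;M_{<T})\le I(RA_0;A'_0)+I(RA'_0;A_0).
\]
The right-hand side is finite and independent of $T$. This is a contradiction for large $T$.
\end{proof}

\subsection{The Lower Bound in Theorem~\ref{thm:tradeoff}}

Fix an $(n,k,n-1)$ code and put $W=n\alpha-B$. We first show that a small $W$ limits the entanglement carried by the downloads, however large $\gamma$ is. We then show that limited downloads force $W$ to be large.

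For each channel and each value of its classical input, fix a Kraus decomposition whose index determines the classical outputs. Let each lost quantum register be measured in a fixed basis. This does not change the operation of the code. The \emph{transcript} at a stage is the list of all Kraus indices and measurement outcomes so far. Given the transcript, the records have definite values, and $R$ together with the quantum registers is in a pure state.

Condition on any part of the transcript that determines the records of a recovery set $\sK$, and let $Q_{\sK}$ be its quantum registers. On average the decoder produces a pure state, so it produces that same state under every such conditioning. By E3,
\begin{equation}
S(R)=B,\qquad S(Q_{\sK})-S(RQ_{\sK})\ge B.
\label{eq:recover}
\end{equation}
In particular, $B\le k\alpha$ and $W\ge r\alpha$.

\begin{definition}[Outflow]
Suppose that $F_\tau,\dots,F_{\tau+p-1}$ are distinct, and let $i$ be none of these nodes. Let $M_i$ consist of the quantum messages sent by $i$ in these $p$ repairs, and let $\Omega_i$ be the list of its Kraus indices in them. The \emph{outflow} of $i$ is
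\[
\varepsilon_i(\tau,p)=S(M_i\mid\Omega,\Omega_i),
\]
where $\Omega$ is the transcript at stage $\tau$, and the messages are retained without being processed. It depends only on $i$, $\tau$ and $F_0,\dots,F_{\tau+p-1}$.
\end{definition}

\begin{lemma}
\label{lem:outflow}
If $p\le r$, then $\sum_i\varepsilon_i(\tau,p)\le2W$, where the sum is over the nodes that do not fail in these $p$ stages.
\end{lemma}

\begin{proof}
Fix a value of $\Omega$. Let $\sF$ be the set of the $p$ failing nodes and $\sO$ its complement, which is a recovery set. Write $Q_i$ for the quantum registers at stage $\tau$. Apply the operations of the nodes in $\sO$ for all $p$ repairs, leaving $Q_{\sF}$ untouched. Node $i$ maps $Q_i$ to $Q'_iM_i\Omega_i$. Given $\Omega_{\sO}$, the state of $RQ'_{\sO}M_{\sO}Q_{\sF}$ is pure.

The nodes of $\sO$ receive nothing during these repairs. Hence the state of $RQ'_{\sO}\Omega_{\sO}$ is the one occurring in the actual system at stage $\tau+p$. By purity and~\eqref{eq:recover},
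\[
S(M_{\sO}Q_{\sF}\mid\Omega_{\sO})=S(RQ'_{\sO}\mid\Omega_{\sO})\le(n-p)\alpha-B.
\]
Since $Q_{\sF}$ has size at most $p\alpha$, E1 gives
\begin{equation}
S(M_{\sO}\mid\Omega_{\sO})\le W.
\label{eq:joint}
\end{equation}
Applying~\eqref{eq:recover} at stage $\tau$ gives $S(Q_{\sO})\ge B$. Thus, by E3,
\begin{equation}
\sum_{i\in\sO}S(M_i\Omega_i)-S(M_{\sO}\Omega_{\sO})
\le\sum_{i\in\sO}S(Q_i)-S(Q_{\sO})\le W.
\label{eq:correlation}
\end{equation}
Since $\sum_iS(\Omega_i)\ge S(\Omega_{\sO})$, inequalities~\eqref{eq:joint} and~\eqref{eq:correlation} imply
\[
\sum_{i\in\sO}S(M_i\mid\Omega_i)\le S(M_{\sO}\mid\Omega_{\sO})+W\le2W.
\]
Averaging over $\Omega$ completes the proof.
\end{proof}

The next lemma is a cut-set bound in which downloads are measured by their outflow.

\begin{lemma}
\label{lem:cut}
Let $1\le b\le r$, and suppose that $\sum_i\varepsilon_i(\tau,p)\le\Gamma$ for all histories and all $p\le b$. Then, for $1\le T\le n$,
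\[
W\ge T\alpha-\Gamma\sum_{t=0}^{T-1}\frac{\lceil t/b\rceil}{n-t}.
\]
\end{lemma}

\begin{proof}
Fix distinct nodes $F_0,\dots,F_{T-1}$, and divide the stages into consecutive intervals of length $b$. For $t<T$, put
\[
\eta_t=\sum_{\substack{0\le\tau<t\\ b\mid\tau}}\varepsilon_{F_t}\bigl(\tau,\min\{b,t-\tau\}\bigr).
\]
Consider the cut with $R$ and the original nodes $F_0,\dots,F_{T-1}$ on the left, and with all other original nodes and all newcomers on the right. We follow the entropy of either side, conditioned on all Kraus indices and outcomes generated so far. Initially it is at most $(n-T)\alpha$. After the $T$ repairs only $R$ remains on the left, so it equals $B$ by~\eqref{eq:recover}.

The nodes on the left receive no messages. We may therefore reorder the interval starting at $\tau$ as follows, without changing its result. First, each node $F_t$ with $t>\tau$ performs all its operations as a helper in this interval, of which there are $\min\{b,t-\tau\}$. Next, its quantum messages cross the cut. Finally, the remaining operations are performed and the lost registers are measured.

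The first and last steps are local to the two sides, given the transcript, and do not increase the entropy by E2. By E1 and E2, the second step increases it by at most $\sum_{t>\tau}\varepsilon_{F_t}(\tau,\min\{b,t-\tau\})$. Summing over the intervals gives
\begin{equation}
B\le(n-T)\alpha+\sum_{t=0}^{T-1}\eta_t.
\label{eq:cut}
\end{equation}

Now choose the sequence of distinct nodes uniformly at random. Given $F_0,\dots,F_{t-1}$, the outflows $\varepsilon_i(\tau,\min\{b,t-\tau\})$ of all $n-t$ remaining original nodes are fixed, and $F_t$ is uniform among these nodes. Outflows are nonnegative, so each of the $\lceil t/b\rceil$ terms of $\eta_t$ has expectation at most $\Gamma/(n-t)$. Taking expectations in~\eqref{eq:cut} proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
If no code exists, then $\rho=0$ and the bound holds. Otherwise, consider a code with $\gamma\le\lambda\alpha$.

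If $n<4r$, then $W\ge r\alpha\ge\frac12\alpha\sqrt{nr}$. If $n\ge4r$, put $a=\lfloor\frac12\sqrt{n/r}\rfloor$ and $T=ar$. Then $a\ge\frac14\sqrt{n/r}$ and $T\le n/2$. By Lemma~\ref{lem:outflow}, we may apply Lemma~\ref{lem:cut} with $b=r$ and $\Gamma=2W$. This gives
\[
W\ge ar\alpha-\frac{4a^2r}{n}W\ge ar\alpha-W.
\]
In both cases, $W/(n\alpha)\ge\frac18\sqrt{r/n}$.

The outflow in a single repair is at most the size of the message, so Lemma~\ref{lem:cut} also applies with $b=1$ and $\Gamma=\lambda\alpha$. Take $T=\lceil n/(2\lambda)\rceil$. Since $T-1<n/(2\lambda)\le n/2$,
\[
W\ge T\alpha-\frac{\lambda\alpha T(T-1)}n\ge\frac{T\alpha}2\ge\frac{n\alpha}{4\lambda}.\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A quantum file can be maintained indefinitely by nodes that receive data only when they join the system. With all survivors as helpers, this requires recovery sets to overlap in two nodes, one more than the no-cloning theorem demands. It also raises the least redundancy from $2r/n$ to $\Theta(\sqrt{r/n})$. By Theorem~\ref{thm:tradeoff}, a total download of order $\alpha\sqrt{n/r}$ is necessary and sufficient to reach this order of redundancy as $r/n$ tends to zero.

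Three questions remain. The first is the exact tradeoff between storage and bandwidth. The second is whether the necessary condition $2k+d>2n$ is sufficient for every $d$, as it is for $d=n-1$. The third is the best rate when classical records are charged at the same price as quantum storage.

\appendices

\section{Proof of Lemma~\ref{lem:silent}}
\label{app:silent}

Use the $(s,8m)$ polynomial code over a prime $q\ge s$. It encodes one qudit, and hence a qutrit. In this proof a newcomer is regarded as a different node from the one it replaces.

The file is held in a block $D$ whose positions are the $s$ node indices. Initially $D$ is complete and its frame is the identity. Every newcomer deals one spare pair to its $s-m$ helpers, with the other $m$ positions missing in both halves. A living node is called \emph{young} if it arrived after the node that dealt the current block. Before the first refresh, all living newcomers are young. We maintain at most $4m$ young nodes.

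A node records the frame computed at its arrival, its own key, the keys dealt by its helpers, and its outcomes in the last $s$ refreshes in which it took part. These records have bounded size.

\medskip
\noindent\textbf{The repair.} Suppose that $4m$ young nodes survive a failure. When any of the $2m$ youngest arrived, the $2m$ oldest young nodes were alive, and at most $m-1$ of them were not its helpers. It therefore recorded at least $m+1$ of their keys. By averaging, one of these $2m$ oldest nodes, say $y$, has its key recorded by at least $m+1$ survivors. The helpers refresh $D$ with the spare pair of $y$, measuring at every position where they hold both qudits. Afterwards, $y$ and the nodes older than $y$ are no longer young. If fewer than $4m$ young nodes survive, there is no refresh.

In either case, each helper discards all qudits except those of the current block and of the spare pairs of the surviving young nodes. It sends its record and halves of two Bell pairs. The newcomer computes the frame and deals its pair. There are again at most $4m$ young nodes. Idle nodes acquire no qudits, so no node stores more than $8m+1$.

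\medskip
\noindent\textbf{Missing positions.} Between repairs, $D$ lacks at most the $m$ positions omitted when it was dealt and the $4m$ positions of the young nodes. In a refresh, a position can go unmeasured for two further reasons. It may be one of the $m$ positions omitted by $y$, or one of the $m$ positions outside the current helper set, which include the failed node. Positions of the spare pair lost in earlier failures belong to young nodes and have already been counted. Thus at most $7m$ positions are unmeasured, and Lemma~\ref{lem:refresh} applies.

\medskip
\noindent\textbf{The frame.} We show by induction that any set $\sH$ of $s-m$ living nodes knows the frame, both between repairs and immediately after a refresh. This also shows that each newcomer can compute the frame from its messages.

Let $w$ be the youngest node of $\sH$. By the induction hypothesis, it recorded the frame at its arrival; an original node knows the initial frame. Consider any later refresh. All nodes of $\sH$ were alive at that time, and only $m$ positions lie outside $\sH$. Hence $\sH$ contains one of the $m+1$ nodes that recorded the key, and at least $s-8m$ nodes that measured.

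The dealer used in that refresh had at least $2m$ younger living nodes, one of which belongs to $\sH$. It is therefore older than $w$ and was alive when $w$ arrived. Each dealer is used at most once, so at most $s$ refreshes have occurred since the arrival of $w$. The nodes of $\sH$ still have their outcomes from all of them. Applying Lemma~\ref{lem:refresh} to these refreshes in order yields the current frame.

The $s$ nodes together know the frame and hold at least $s-5m$ qudits of $D$. They can therefore recover the file.\hfill$\square$

\end{document}
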